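\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\R{\mathbb R}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\Hd{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\def\Greg{\Gamma_{\rm reg}}
\def\Gcusp{\Gamma_{\rm cusp}}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\nopagebreak\noindent}
\allowdisplaybreaks

\title[The support of minimizers of non-local energies]{Structure of the support of minimizers\\ for non-local energies with general kernels}
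\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local minimizers of attractive-repulsive energies in any dimension. The kernel is more singular than the Newtonian one, but need not be radial, homogeneous, or close to a Riesz kernel. Under a non-degeneracy condition, automatic for subharmonic kernels, we prove that the boundary of the support is rectifiable and has finite measure. Up to a negligible set it consists of cusps and of a $C^{1,\alpha}$ hypersurface, along which the density vanishes at the optimal rate. We also obtain the optimal Besov regularity of the density, which in dimension 1 gives the optimal H\"older exponent on the whole line.
\end{abstract}

\maketitle

\section{Introduction}

Many models of aggregation lead to minimizing, among the probability measures on $\R^d$, the energy
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)+2\int V\,d\mu\,.
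\]
The kernel $g$ is repulsive at short distances, and the mass is held together by the long-range part of $g$ or by the external field $V$. The standard example is $V=0$ and
\begin{equation}\label{eq:proto}
g(x)=\frac{|x|^{\gamma_1}}{\gamma_1}-\frac{|x|^{\gamma_2}}{\gamma_2}\,,\qquad \gamma_1>0\,,\quad -d<\gamma_2<\gamma_1\,.
\end{equation}
Compactly supported minimizers exist under weak assumptions~\cite{SST,CCP,CP}, and a stronger repulsion forces a larger dimension of the support~\cite{BCLR}. One then wants to know how regular the density is and what the support looks like.

Precise answers are available when the singular part of $g$ is exactly a Newtonian or a Riesz kernel, because the potential then solves an obstacle problem. Carrillo, Delgadino and Mellet~\cite{CDM} proved in this way that the density is H\"older continuous in the Riesz case. In the Newtonian case they showed that it is bounded and $BV$, and that the support has finite perimeter under a non-degeneracy condition. For the fractional obstacle problem, the regular part of the free boundary was studied in~\cite{CSS}, and the whole free boundary by Barrios, Figalli and Ros-Oton~\cite{BFR} and by Focardi and Spadaro~\cite{FS1,FS2}, who obtained finite Minkowski content and rectifiability for analytic obstacles. These free boundary results depend on the extension problem and on monotonicity formulas, hence on the exact form of the kernel. For more general integro-differential operators the regular points are understood~\cite{CRS,RW}, but those papers do not estimate the size of the remaining points. Moreover, they require an operator with a positive kernel, and the inverse of the convolution with a general $g$ need not be of this type.

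Much less is known for general $g$. Carazzato and Pratelli~\cite{CP} proved boundedness for radial kernels which are subharmonic near the origin, in situations where the support is convex. Carazzato, Fusco and Pratelli~\cite{CFP} proved that in dimension 1 bounded critical points are continuous in the interior of their support, leaving aside the boundary and the higher dimensions. We also mention~\cite{KvM} for one-dimensional perturbations of Riesz kernels, \cite{Shu} for existence with subharmonic kernels, and~\cite{BX} for an $L^2$ bound with anisotropic Coulomb kernels.

In this article we describe the boundary of the support in every dimension, asking only that $\Delta g$ be comparable to a power near the origin, with a matching bound on $\nabla^2g$. We never invert the convolution with $g$, and we use no monotonicity formula. Instead, we compare a minimizer with its translates by means of a Kato inequality. The defect in this inequality is a finite measure, and we show that the boundary is a Lipschitz graph wherever this measure is small.

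\subsection{Setting}
We take $d\geq1$ and $V\in C^3(\R^d)$. For some $R>0$, we consider the following hypotheses on $g:\R^d\to[0,+\infty]$.
\begin{enumerate}[(i)]
\item $g$ is even, $g\in C^3(\R^d\setminus\{0\})\cap L^1_{loc}(\R^d)$, $g(0)=\lim_{x\to0}g(x)$, and there is $C_0$ such that $\fint_{B_r(x)}g\leq C_0(1+g(x))$ whenever $|x|\leq R$ and $0<r\leq R$.
\item $\Delta g\geq0$ in $B_R\setminus\{0\}$, and $\int_{B_R\setminus\{0\}}\Delta g=+\infty$.
\item There are $\sigma\in(0,1)$ and $0<\lambda\leq\Lambda$ such that, in $B_R\setminus\{0\}$,
\[
\lambda|x|^{-d-2\sigma}\leq\Delta g(x)\leq\Lambda|x|^{-d-2\sigma}\,,\qquad |\nabla^2g(x)|\leq\Lambda|x|^{-d-2\sigma}\,.
\]
\end{enumerate}
Of course (iii) implies (ii). The mean value condition in (i) is taken from~\cite{CSh}. It holds if, near $0$, the kernel is bounded, or comparable to $-\log|x|$, or comparable to $|x|^{-s}$ with $0<s<d$.

\begin{remark}
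Up to an additive constant, the kernel~\eqref{eq:proto} satisfies (i)--(iii) when $\gamma_2=2-d-2\sigma$, that is, in the whole range $-d<\gamma_2<2-d$ (with the usual logarithm if $\gamma_2=0$). If $s=d-2+2\sigma>0$, other admissible singularities are $|x|^{-s}(1+\eps\sin\log|x|)$ for small $\eps$, and $|x|^{-s}\Psi(x/|x|)$ for $\Psi$ even, smooth and positive with $2\sigma s\Psi+\Delta_{\mathbb S^{d-1}}\Psi>0$. By a linear change of variables, $\Delta$ may be replaced everywhere by any elliptic operator $\sum a_{ij}\partial_{ij}$ with constant coefficients.
\end{remark}

\begin{defin}
The \emph{potential} of $\mu$ is $\psi_\mu=g*\mu+V$. A compactly supported probability measure $\mu$ is an \emph{equilibrium} if there is $\bar\eps>0$ such that, for every $x\in\spt\mu$, one has $\psi_\mu\geq\psi_\mu(x)$ a.e.\ in $B_{\bar\eps}(x)$.
\end{defin}

By the Euler--Lagrange conditions, every compactly supported minimizer of $\E$ is an equilibrium. So is, for $V=0$, every compactly supported local minimizer for the $\infty$-Wasserstein distance (see \cite[Proposition~1]{BCLR} and~\cite[Section~2]{CDM}). Given an equilibrium, we write $\Sigma=\spt\mu$, $\Gamma=\partial\Sigma$, and
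\[
\N(x)=\Delta V(x)+\int_{\R^d\setminus\{x\}}\Delta g(x-y)\,d\mu(y)\in(-\infty,+\infty]\,.
\]
Absolutely continuous measures are identified with their densities. Our main result is the following.

\begin{mainthm}[Structure of the support]\label{thmA}
Let $g$ satisfy \emph{(i)--(iii)}, and let $\mu$ be an equilibrium with $\N>0$ on $\Gamma$.
\begin{enumerate}[\rm(a)]
\item The set $\Gamma$ is $(d-1)$-rectifiable, and there is $C$ such that
\[
\big|\{\dist(\cdot,\Gamma)<\rho\}\big|\leq C\rho\qquad\text{for all }0<\rho<1\,.
\]
In particular $\Hd^{d-1}(\Gamma)<+\infty$ and $\Sigma$ has finite perimeter. If $d=1$, then $\Sigma$ is a finite union of intervals.
\item There is a partition $\Gamma=\Greg\cup\Gcusp\cup\Gamma_0$ with the following properties.
\begin{itemize}
\item $\Greg$ is relatively open and dense in $\Gamma$. Near each of its points, $\Sigma$ is the epigraph of a $C^{1,\alpha}$ function, where $\alpha=\alpha(d,\sigma,\lambda,\Lambda)>0$, and $\mu$ is of class $C^{0,\sigma}$ and comparable to $\dist(\cdot,\R^d\setminus\Sigma)^\sigma$.
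\item Through every $x\in\Gcusp$ there is a hyperplane $\Pi$ such that $\dist(y,\Pi)=o(|y-x|)$ as $\Sigma\ni y\to x$. In particular, $\Sigma$ has density $0$ at $x$.
\item $\Hd^{d-1}(\Gamma_0)=0$.
\end{itemize}
If $d=1$, then $\Gamma=\Greg$.
\item If $d\geq2$, then $\|\mu\|_{L^\infty(B_r(x))}=O(r^\sigma)$ as $r\to0$ for $\Hd^{d-1-\sigma}$-a.e.\ $x\in\Gamma$.
\end{enumerate}
\end{mainthm}

\begin{remark}
The condition $\N>0$ always holds if $g$ is subharmonic in $\R^d\setminus\{0\}$ and $V$ is subharmonic, because $\Delta g>0$ near the origin and $\mu$ has no atoms. It is the analogue of the non-degeneracy assumption of~\cite{CDM}, and it cannot be dropped. Indeed, any smooth compactly supported probability density is an equilibrium for $V=-g*\mu$, and the boundary of its support may have positive volume. The proof is local, and applies near any point of $\Gamma$ where $\N>0$. The cusps correspond to the singular points of the classical obstacle problem, and we do not claim that they are negligible. We leave open whether $\Gamma_0$ can be non-empty, and whether $\mu\in C^{0,\sigma}(\R^d)$ when $d\geq2$.
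\end{remark}

Our second result needs neither the non-degeneracy nor (iii). For a function $w$ we write $w_h=w(\cdot+h)-w$.

\begin{mainthm}[Optimal regularity of the density]\label{thmB}
Let $g$ satisfy \emph{(i)--(ii)}. Every equilibrium $\mu$ belongs to $L^\infty(\R^d)\cap BV(\R^d)$, and there is $C$ such that, for all small $h\in\R^d$,
\begin{equation}\label{eq:besov}
\iint_{\{|x-y|<R\}}|\mu_h(x)-\mu_h(y)|^2\,\Delta g(x-y)\,dx\,dy\leq C|h|\,.
\end{equation}
If $\Delta g\geq\lambda|x|^{-d-2\sigma}$ near the origin for some $\lambda>0$ and $\sigma\in(0,1)$, then $\mu$ belongs to the Besov space $B^{\sigma+1/2}_{2,\infty}(\R^d)$. If in addition $d=1$, then $\mu\in C^{0,\sigma}(\R)$.
\end{mainthm}

Both exponents are sharp, since for~\eqref{eq:proto} with $\gamma_1=2$ the minimizer is a multiple of $(\rho^2-|x|^2)_+^\sigma$ for some $\rho>0$, see~\cite{CV,CDM}. The assumptions of~\cite{CFP} imply $g''\geq c|x|^{-1-2\sigma}$ near $0$ for some $\sigma>0$. So, for the kernels of that paper which satisfy (i), minimizers are H\"older continuous on the whole line. The theorem of~\cite{CFP} is not contained in ours, because it does not use any inequality outside the support.

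\subsection*{Structure of the paper}
Section~\ref{sec:prel} fixes the notation and recalls the results that we use. In Section~\ref{sec:tools} we rewrite the equilibrium condition as a system involving the Laplacian and an integro-differential operator, we prove the Kato inequality for this system, and we deduce that an almost monotone solution is monotone. Section~\ref{sec:B} contains the short proof of Theorem~\ref{thmB}, and Section~\ref{sec:A} the proof of Theorem~\ref{thmA}.

Several ideas come from earlier work. Estimates of $BV$ type for the classical obstacle problem go back to~\cite{BK,Caf81}, and Kato's inequality for measures is in~\cite{BP}. The passage from almost monotonicity to monotonicity is a principle of Caffarelli~\cite{Caf98}, adapted to non-local operators in~\cite{CSS,CRS}. The sign of the Laplacian of the potential is used for non-degeneracy in~\cite{BFR}. Bounding a perimeter through the failure of monotonicity in several directions is inspired by the work of Cinti, Serra and Valdinoci~\cite{CSV} on stable non-local minimal surfaces.

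\subsection{Preliminary results}\label{sec:prel}
We call \emph{jump kernel} an even function $K\geq0$, of class $C^1$ outside the origin, with $\int\min\{1,|y|^2\}K(y)\,dy<+\infty$. We set
\[
L\varphi(x)=\frac12\int\big(2\varphi(x)-\varphi(x+y)-\varphi(x-y)\big)K(y)\,dy\,,
\]
and we define $L$ on finite measures by duality. Outside the support of $\varphi$ one has $L\varphi=-K*\varphi$. Under hypothesis (iii) our jump kernel will satisfy
\begin{equation}\label{eq:K}
\tfrac\lambda2|y|^{-d-2\sigma}\leq K(y)\leq2\Lambda|y|^{-d-2\sigma}\qquad\text{for all }y\neq0\,.
\end{equation}
Constants depending only on $d,\sigma,\lambda,\Lambda$ are called \emph{universal}. The bounds~\eqref{eq:K} are preserved when $K$ is replaced by $r^{d+2\sigma}K(r\,\cdot)$, and they imply
\begin{equation}\label{eq:Ltest}
|L\varphi(y)|\leq C\,t^{d+2}\|\nabla^2\varphi\|_\infty\,(t+|y|)^{-d-2\sigma}\qquad\text{for }\varphi\in C^2_c(B_t)\,.
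\end{equation}
We write $\omega(y)=(1+|y|)^{-d-2\sigma}$. We need two results on linear equations.

\begin{theorem}[{\cite[Theorem~5.1]{CaSi}}]\label{thm:sup}
Assume~\eqref{eq:K}. If $w\in C^\infty_c(\R^d)$ and $Lw\leq M$ in $B_2$ with $M\geq0$, then $\sup_{B_1}w\leq C(M+\int\omega|w|)$ with $C$ universal.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{RW}}]\label{thm:RW}
Assume~\eqref{eq:K}, and let $\Omega$ be a $C^{1,\alpha}$ domain. Let $0\leq w\in H^\sigma(\R^d)\cap L^\infty(\R^d)$, $w\not\equiv0$, vanish in $B_1\setminus\Omega$ and solve $Lw=F$ weakly in $B_1\cap\Omega$, with $F\geq0$ bounded. Then in $B_{1/2}$ the function $w$ is of class $C^{0,\sigma}$ and comparable to $\dist(\cdot,\R^d\setminus\Omega)^\sigma$.
\end{theorem}

We also recall from~\cite[Theorem~2.56]{AFP} that, for a finite measure $\nu$ and $s\geq0$,
\begin{equation}\label{eq:density}
\Hd^s\Big(\Big\{x:\ \limsup_{r\to0}r^{-s}\nu\big(\overline B_r(x)\big)=+\infty\Big\}\Big)=0\,.
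\end{equation}
Finally, we fix a radial mollifier $\kappa\in C^\infty_c(B_{3/4})$, positive on $\overline B_{1/2}$ and with $\hat\kappa\geq0$, and we set $\kappa_t=t^{-d}\kappa(\cdot/t)$. For $0<s<t$ we have $\int_{B_r}\kappa_t\leq\int_{B_r}\kappa_s$ for every $r$. Integrating in the radial variable, we find a function
\begin{equation}\label{eq:phi}
0\leq\phi_{s,t}\in C^\infty_c(B_{3t/4})\qquad\text{with}\qquad\Delta\phi_{s,t}=\kappa_t-\kappa_s\,.
\end{equation}

\section{Laplacian of the potential and comparison with translates}\label{sec:tools}

\subsection{Reduction to a system}
We begin by computing the distributional Laplacian of $g$.

\begin{lemma}\label{lem:kernel}
Assume \emph{(i)--(ii)}. There are a jump kernel $K$ and a function $H\in C^1(\R^d)$ such that $K=\Delta g$ and $H=0$ near the origin, $K>0$ outside a ball, and
\[
\Delta(g*\mu)=-L\mu+H*\mu
\]
for every compactly supported finite measure $\mu$. Under \emph{(iii)}, one can choose $K$ satisfying~\eqref{eq:K}.
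\end{lemma}
\begin{proof}
Let $\chi\in C^\infty_c(B_2)$ be radially non-increasing and equal to $1$ on $B_1$, and let $\chi_\delta=\chi(\cdot/\delta)$. If $\varphi\in C^\infty_c(\R^d)$ is even and $\varphi(0)=0$, the functions $\Delta((1-\chi_\delta)\varphi)$ are bounded uniformly in $\delta$. Hence
\[
\int g\,\Delta\varphi=\lim_{\delta\to0}\int(1-\chi_\delta)\varphi\,\Delta g\,.
\]
The choice $\varphi=|x|^2\chi_{R/2}$ shows that $|x|^2\Delta g$ is integrable near $0$, so that the limit equals $\int\varphi\,\Delta g$. For a general even $\varphi$ we apply this to $\varphi-\varphi(0)\chi_\delta$, and we get
\begin{equation}\label{eq:lapg}
\int g\,\Delta\varphi=\int(\varphi-\varphi(0))\chi_\delta\,\Delta g+\int\varphi(1-\chi_\delta)\Delta g-c_\delta\varphi(0)\,,\qquad c_\delta=-\int g\,\Delta\chi_\delta\,.
\end{equation}
We have $c_\delta-c_{R/2}=\int(\chi_{R/2}-\chi_\delta)\Delta g\to+\infty$ as $\delta\to0$. Let $\sigma$ be as in (iii), or $\sigma=1/2$ if (iii) is not assumed. For small $\delta$ there is $t_\delta>0$ such that $K_1=t_\delta(1-\chi_\delta)|y|^{-d-2\sigma}$ has integral $c_\delta$. Under (iii), the formula for $c_\delta-c_{R/2}$ gives $\lambda/2\leq t_\delta\leq2\Lambda$ for small $\delta$. We set
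\[
K=\chi_\delta\Delta g+K_1\,,\qquad H=(1-\chi_\delta)\Delta g-K_1\,.
\]
Then~\eqref{eq:lapg} reads $\int g\,\Delta\varphi=-L\varphi(0)+\int H\varphi$. For odd $\varphi$ all three terms vanish, so the identity holds for every test function, and the claim follows by convolution.
\end{proof}

Let $U$ be open and let $F$ be bounded and Lipschitz in $U$. We say that $(\mu,u)$ is a \emph{solution in $U$ with datum $F$} if $\mu\geq0$ is a compactly supported finite measure on $\R^d$, $u\in C(U)$, and
\begin{equation}\label{eq:system}
\Delta u+L\mu=F\ \text{ in }U\,,\qquad u\geq0\ \text{ in }U\,,\qquad u=0\ \text{ on }U\cap\spt\mu\,.
\end{equation}
In the open set $\{u>0\}$ we have $\Delta u=F+K*\mu\geq F$, and $u$ is of class $C^2$. Thus $\Delta j(u)\geq-\|F^-\|_\infty$ in $U$ for every smooth convex $j$ which vanishes near $0$ and has $0\leq j'\leq1$. Letting $j(t)\to t^+$, we obtain
\begin{equation}\label{eq:LS}
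\Delta u\geq-\|F^-\|_\infty\,,\qquad L\mu\leq F+\|F^-\|_\infty\qquad\text{in }U\,.
\end{equation}
In particular, $\Delta u$ and $L\mu$ are Radon measures in $U$.

\begin{lemma}\label{lem:system}
Assume \emph{(i)--(ii)}, and let $\mu$ be an equilibrium. There are a bounded open set $U\supset\Sigma$ and a function $u$, with $u-\psi_\mu$ locally constant in $U$, such that $(\mu,u)$ is a solution in $U$ with datum $H*\mu+\Delta V$. Moreover, $\mu\in L^\infty(\R^d)$.
\end{lemma}
\begin{proof}
Since $\psi_\mu\in L^1_{loc}$, it is finite on $\Sigma$. By (i) and dominated convergence, $\fint_{B_r(y)}\psi_\mu\to\psi_\mu(y)$ as $r\to0$ whenever $\psi_\mu(y)<+\infty$. Therefore $\psi_\mu\geq\psi_\mu(x)$ everywhere in $B_{\bar\eps}(x)$ for $x\in\Sigma$, and $\psi_\mu$ takes the same value at any two points of $\Sigma$ at distance less than $\bar\eps$. For $y\in U=\{\dist(\cdot,\Sigma)<\bar\eps/2\}$ we can then define $u(y)=\psi_\mu(y)-\psi_\mu(x)$, where $x$ is any point of $\Sigma\cap B_{\bar\eps/2}(y)$.

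By Lemma~\ref{lem:kernel}, to get~\eqref{eq:system} it remains to check that $g*\mu$ is continuous. This is clear if $g(0)<+\infty$. Otherwise we follow the classical proof of the continuity principle~\cite{Lan}. If $x\neq0$ and $|x'|\leq2|x|\leq R/2$, then (i) and (ii) give
\begin{equation}\label{eq:near}
g(x)\leq\fint_{B_{|x|/2}(x)}g\leq8^d\fint_{B_{4|x|}(x')}g\leq C_1(1+g(x'))\,.
\end{equation}
Let $g_k=(g-k)^+\mathbf 1_{B_R}$. For large $k$ the function $g-g_k$ is finite and continuous. So the restriction of $g_k*\mu$ to $\Sigma$ is continuous, and it tends to $0$ uniformly by Dini's theorem. If $x\notin\Sigma$ and $x'$ is a closest point of $\Sigma$, then $|x'-y|\leq2|x-y|$ for all $y\in\Sigma$. By~\eqref{eq:near}, for large $k$ we get $g_{C_1(1+k)}*\mu(x)\leq C_1\,g_k*\mu(x')$. Hence $g_k*\mu\to0$ uniformly in $\R^d$, and $g*\mu$ is continuous.

Finally, by~\eqref{eq:LS} the function $\mu^\eps=\mu*\kappa_\eps$ satisfies $L\mu^\eps\leq C$ in a fixed neighborhood of $\Sigma$ for small $\eps$. At a maximum point $x$ of $\mu^\eps$ we have $L\mu^\eps(x)\geq\mu^\eps(x)\int_{\{|y|>\operatorname{diam}\Sigma+2\}}K$. So $\mu^\eps$ is bounded uniformly in $\eps$.
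\end{proof}

\subsection{The defect measure}
Let $(\mu,u)$ be a solution in $U$ with $\mu$ bounded, and let $h\in\R^d$. In the rest of the paper we write
\[
m=\mu_h\,,\qquad z=-u_h\,,\qquad\text{so that}\qquad Lm-\Delta z=F_h\quad\text{in }U_h=U\cap(U-h)\,.
\]
If $z(x)>0$, then $u(x)>0$, so $\mu=0$ and $m\geq0$ near $x$. Likewise, $m\leq0$ near the points where $z<0$. Since $m$ and $z$ never have opposite signs, we can apply Kato's inequality to $L$ and to $\Delta$ at the same time.

\begin{lemma}\label{lem:kato}
There are a Borel function $\theta:U_h\to[0,1]$ and a Radon measure $\D\geq0$ in $U_h$ with the following properties. One has $\theta=1$ on $\{z>0\}$ and a.e.\ on $\{m>0\}$, while $\theta=0$ on $\{z<0\}$ and a.e.\ on $\{m<0\}$. In $U_h$,
\begin{gather}
Lm^+-\Delta z^+=\theta F_h-\D\,,\qquad Lm^--\Delta z^-=-(1-\theta)F_h-\D\,,\label{eq:kato}\\
\D\geq\big[\theta\,K*m^-+(1-\theta)\,K*m^+\big]\,dx\,.\label{eq:defect}
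\end{gather}
Moreover, $\Delta z^+$ is a Radon measure, non-negative on $\{z\leq0\}$.
\end{lemma}
\begin{proof}
Let $m^\eps=m*\kappa_\eps$, and let $\theta_\eps$ be the characteristic function of the subset of $U_h$ where either $m^\eps>0$, or $m^\eps=0$ and $z>0$. Let $L_\tau$ be the operator with kernel $K_\tau=K\mathbf 1_{\{|y|>\tau\}}$. Since $\theta_\eps m^\eps=(m^\eps)^+$, we have pointwise
\[
\theta_\eps L_\tau m^\eps-L_\tau(m^\eps)^+=\theta_\eps\,K_\tau*(m^\eps)^-+(1-\theta_\eps)\,K_\tau*(m^\eps)^+\,.
\]
The right-hand side increases as $\tau$ decreases. Hence, for $0\leq\varphi\in C^\infty_c(U_h)$ and every $\tau>0$,
\begin{equation}\label{eq:katoeps}
\int(m^\eps)^+L\varphi+\int\varphi\big[\theta_\eps K_\tau*(m^\eps)^-+(1-\theta_\eps)K_\tau*(m^\eps)^+\big]\leq\int\varphi\,\theta_\eps\,Lm^\eps\,.
\end{equation}
By~\eqref{eq:LS}, $Lm$ is a Radon measure in $U_h$. Along a sequence, $\theta_\eps*\kappa_\eps$ converges weakly* in $L^\infty(|Lm|+dx)$ to a Borel function $\theta$ with values in $[0,1]$. Then also $\theta_\eps\to\theta$ weakly* in $L^\infty(dx)$. On any compact subset of $\{z>0\}$ we have $\theta_\eps=1$ for small $\eps$, and on any compact subset of $\{z<0\}$ we have $\theta_\eps=0$. Together with $m^\eps\to m$ a.e., this gives the stated values of $\theta$.

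The right-hand side of~\eqref{eq:katoeps} equals $\int(\varphi\theta_\eps)*\kappa_\eps\,d(Lm)$, which tends to $\int\varphi\,\theta\,d(Lm)$ because $\varphi$ is uniformly continuous. On the left-hand side, $(m^\eps)^\pm\to m^\pm$ and $K_\tau*(m^\eps)^\pm\to K_\tau*m^\pm$ in $L^1$. Letting $\eps\to0$ and then $\tau\to0$, we find
\begin{equation}\label{eq:katoL}
Lm^++\theta\,K*m^-+(1-\theta)\,K*m^+\leq\theta\,Lm\,.
\end{equation}

The function $z$ is continuous and $\Delta z$ is a Radon measure. By mollification, $\Delta j(z)\geq j'(z)\Delta z$ for every smooth convex $j$. Approximating $t^+$ in two ways, we get
\[
\Delta z^+\geq\mathbf 1_{\{z>0\}}\Delta z\qquad\text{and}\qquad\Delta z^+\geq\mathbf 1_{\{z\geq0\}}\Delta z\,.
\]
So $\Delta z^+$ is a Radon measure, non-negative on $\{z\leq0\}$. On $\{z=0\}$ it is larger than both $0$ and $\Delta z$, and therefore $\Delta z^+\geq\theta\Delta z$ in $U_h$. By~\eqref{eq:katoL}, the distribution $\D=\theta F_h-Lm^++\Delta z^+$ satisfies~\eqref{eq:defect}. The second identity in~\eqref{eq:kato} follows from the first by subtracting $Lm-\Delta z=F_h$.
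\end{proof}

The conclusions~\eqref{eq:kato} and~\eqref{eq:defect} are invariant under the replacement
\begin{equation}\label{eq:sym}
(m,z,F_h,\theta)\longmapsto(-m,-z,-F_h,1-\theta)\,,
\end{equation}
so the next lemma can be applied to either quadruple.

\subsection{From almost monotonicity to monotonicity}

\begin{lemma}\label{lem:pos}
Assume~\eqref{eq:K}. There is a universal $\eps_0>0$ such that, if $B_4\subset U_h$ and
\[
\int\omega\,m^-+\int_{B_4}z^-+\|F_h\|_{L^\infty(B_4)}\leq\eps_0\int\omega\,m^+\,,
\]
then $m\geq0$ a.e.\ in $B_3$ and $z\geq0$ in $B_3$.
\end{lemma}
\begin{proof}
The claim is trivial if $\int\omega\,m^+=0$. Otherwise, by homogeneity we assume that $\int\omega\,m^+=1$. Then $K*m^+\geq2c_1$ in $B_4$ for a universal $c_1>0$. Set $p=m^-$, $q=z^-$ and $n=1-\theta$, so that $q=nq$. If $\eps_0\leq c_1$, then~\eqref{eq:kato} and~\eqref{eq:defect} give, in $B_4$,
\begin{equation}\label{eq:absorb}
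Lp-\Delta q+(1-n)\,K*p+c_1n\leq0\,.
\end{equation}
We run an iteration of De Giorgi type in $L^1$.

\step{I}{There are universal $c_2,\gamma>0$ such that, if~\eqref{eq:absorb} holds in $B_1$ and both $A=\int_{B_1}(p+q)$ and $S=\int_{\R^d\setminus B_1}p\,|y|^{-d-2\sigma}$ are at most $c_2$, then $\int_{B_{1/4}}(p+q)\leq CA^{1+\gamma}$.}
We may assume $A>0$. Write $p=p_1+p_2$ with $p_1=p\mathbf 1_{B_1}$. In $B_{3/4}$ we have $Lp_2+(1-n)K*p_2=-n\,K*p_2\geq-CSn$. So, for $c_2$ small,
\begin{equation}\label{eq:absorb2}
Lp_1-\Delta q+(1-n)\,K*p_1+\frac{c_1}2\,n\leq0\qquad\text{in }B_{3/4}\,.
\end{equation}
Testing with a cut-off function, we get
\begin{equation}\label{eq:cacc}
\int_{B_{1/2}}n+\int_{B_{1/2}}(1-n)\,K*p_1\leq C_2A\,.
\end{equation}
Define $s$ by $|B_s|=2C_2A$; for $c_2$ small, $s\leq1/4$. For every $y\in B_{1/4}$ we have $\int_{B_s(y)}(1-n)\geq|B_s|/2$, hence $\int_{B_{1/2}}(1-n(x))K(x-y)\,dx\geq cs^{-2\sigma}$. By~\eqref{eq:cacc} and Fubini's theorem,
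\[
\int_{B_{1/4}}p\leq Cs^{2\sigma}A\leq CA^{1+2\sigma/d}\,.
\]
We pass to $q$. By~\eqref{eq:absorb2} we have $-\Delta q\leq-Lp_1$ in $B_{3/4}$. With the functions~\eqref{eq:phi}, for $t\leq1/2$ this gives
\[
q*\kappa_{t/2}-q*\kappa_t=(-\Delta q)*\phi_{t/2,t}\leq-p_1*L\phi_{t/2,t}\qquad\text{in }B_{1/4}\,.
\]
Since $\phi_{t/2,t}=t^{2-d}\phi_{1/2,1}(\cdot/t)$, \eqref{eq:Ltest} yields $\|L\phi_{t/2,t}\|_{L^1}\leq Ct^{2-2\sigma}$. Summing over the scales $2^{-j}t$, we find that $(q-q*\kappa_t)^+$ has integral at most $Ct^{2-2\sigma}A$ on $B_{1/4}$. As $q*\kappa_t\leq Ct^{-d}A$ in $B_{1/4}$, by~\eqref{eq:cacc} we deduce
\[
\int_{B_{1/4}}q=\int_{B_{1/4}}nq\leq Ct^{-d}A^2+Ct^{2-2\sigma}A\,.
\]
The choice $t=A^{1/(2d)}$ concludes the step.

\step{II}{Iteration.}
Fix $x\in B_3$. For $r\leq1$, the functions $r^{-2\sigma}p(x+r\,\cdot)$, $r^{-2}q(x+r\,\cdot)$ and $n(x+r\,\cdot)$ satisfy~\eqref{eq:absorb} in $B_1$, with the rescaled kernel and the same $c_1$. The corresponding quantities are
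\[
A(r)=r^{-d}\int_{B_r(x)}\big(r^{-2\sigma}p+r^{-2}q\big)\,,\qquad S(r)=\int_{\R^d\setminus B_r(x)}\frac{p(y)}{|y-x|^{d+2\sigma}}\,dy\,.
\]
We have $A(1)+S(1)\leq C\eps_0$ and $S(r/4)\leq S(r)+CA(r)$. By Step~I, $A(r/4)\leq CA(r)^{1+\gamma}$ as long as $A(r),S(r)\leq c_2$. If $\eps_0$ is small, by induction we get $A(4^{-k})\leq2^{-k}A(1)$ and $S(4^{-k})\leq c_2$ for every $k$. Hence $q(x)=0$, and $p(x)=0$ if $x$ is a Lebesgue point of $p$.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $U$ and $u$ be given by Lemma~\ref{lem:system}, and let $M=\|\mu\|_\infty$. We fix $\zeta\in C^\infty_c(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $\Sigma$, and we take $h$ small. Here the constants may depend on $\mu$, but not on $h$ or $\eps$.

We have $L\zeta\geq c>0$ on $\{\zeta=1\}$, which contains $\spt m$. Moreover $|z|\leq C|h|$ on $\spt\Delta\zeta$, because $u$ is of class $C^1$ outside $\Sigma$. Testing~\eqref{eq:kato} with $\zeta$, we get
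\[
c\int m^\pm\leq\int m^\pm L\zeta\leq\int z^\pm\Delta\zeta+\int\zeta|F_h|\leq C|h|\,.
\]
Hence $\mu\in BV(\R^d)$.

Next we test the first identity in~\eqref{eq:kato} with $M\zeta-\mu^\eps\geq0$, where $\mu^\eps=\mu*\kappa_\eps$ and $\eps$ is small. The terms containing $\zeta$ are estimated as before, and we find
\[
-\int m^+L\mu^\eps\leq C|h|-\int\mu^\eps\,d(\Delta z^+)\,.
\]
The measure $\Delta z^+$ is non-negative on $\{z\leq0\}$. On $\{z>0\}$, which does not meet $\Sigma$, we have $\mu^\eps\to0$ pointwise and boundedly. Thus $\liminf_{\eps\to0}\int\mu^\eps\,d(\Delta z^+)\geq0$. On the other hand, $L\mu^\eps\leq C$ on $\spt m$ by~\eqref{eq:LS}, so $\int m^-L\mu^\eps\leq C|h|$. Altogether,
\[
\limsup_{\eps\to0}\Big(-\int m\,L\mu^\eps\Big)\leq C|h|\,.
\]
Let $\ell(\xi)=\int(1-\cos(\xi\cdot y))K(y)\,dy$ be the symbol of $L$. By Plancherel's formula, the quantity in parentheses is a positive multiple of $\int(1-\cos(h\cdot\xi))\,\ell(\xi)\,\hat\kappa(\eps\xi)|\hat\mu(\xi)|^2d\xi$. Since $\hat\kappa\geq0$, Fatou's lemma gives
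\begin{equation}\label{eq:fourier}
\int\big(1-\cos(h\cdot\xi)\big)\,\ell(\xi)\,|\hat\mu(\xi)|^2\,d\xi\leq C|h|\,.
\end{equation}
The left-hand side is a multiple of $\iint|m(x)-m(y)|^2K(x-y)\,dx\,dy$. Since $K=\Delta g$ near the origin and $\|m\|_{L^2}^2\leq M\|m\|_{L^1}\leq C|h|$, we obtain~\eqref{eq:besov}.

If $\Delta g\geq\lambda|x|^{-d-2\sigma}$ near $0$, then $\ell(\xi)\geq c|\xi|^{2\sigma}$ for large $\xi$. Averaging~\eqref{eq:fourier} over $h\in B_{1/N}$, we get $\int_{\{|\xi|\geq N\}}|\hat\mu|^2\leq CN^{-1-2\sigma}$ for large $N$. This means that $\mu\in B^{\sigma+1/2}_{2,\infty}(\R^d)$, and for $d=1$ this space embeds into $C^{0,\sigma}(\R)$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

In this section (i)--(iii) are in force, $K$ satisfies~\eqref{eq:K}, and the constants $c,C$ are universal unless otherwise stated.

\subsection{Localization and growth estimates}\label{sec:loc}
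We fix $x_0\in\Gamma$ with $\N(x_0)>0$. Let $\zeta=\chi((\cdot-x_0)/\rho)$, with $\chi$ as in the proof of Lemma~\ref{lem:kernel}. If $\rho$ is small, then $H*(\zeta\mu)=0$ in $B_{\rho/2}(x_0)$. So in this ball $(\zeta\mu,u)$ is a solution with datum
\[
F=\Delta V+\Delta g*\big((1-\zeta)\mu\big)\,.
\]
By monotone convergence, $F(x_0)\to\N(x_0)$ as $\rho\to0$. We fix $\rho<R/8$ so small that $F(x_0)>0$, and then a ball $U=B_{\rho_0}(x_0)\subset B_{\rho/2}(x_0)$ and a number $F_0>0$ such that
\[
F_0\leq F\leq2F_0\qquad\text{in }U\,.
\]
From now on we write $\mu$ in place of $\zeta\mu$. This changes nothing in $U$, and by Theorem~\ref{thmB} we still have $\mu\in L^\infty\cap BV\cap H^\sigma$. By~\eqref{eq:LS}, $u$ is subharmonic in $U$; being continuous, it belongs to $H^1_{loc}(U)$. We set $U'=B_{\rho_0/2}(x_0)$, $\Gamma'=\Gamma\cap\overline B_{\rho_0/4}(x_0)$, and
\[
T(x,r)=F_0+\int\frac{\mu(y)}{(r+|x-y|)^{d+2\sigma}}\,dy\,.
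\]
This quantity is non-increasing in $r$, and $T(x,0^+)<+\infty$ exactly when $\N(x)<+\infty$.

To \emph{normalize at $(x,r)$} means to replace $\mu$, $u$, $F$ and $K$ by
\[
\frac{\mu(x+r\,\cdot)}{r^{2\sigma}T(x,r)}\,,\qquad\frac{u(x+r\,\cdot)}{r^2T(x,r)}\,,\qquad\frac{F(x+r\,\cdot)}{T(x,r)}\,,\qquad r^{d+2\sigma}K(r\,\cdot)\,,
\]
and $F_0$ by $F_0/T(x,r)$. The result is again a solution. It has $T(0,1)=1$, and its datum has Lipschitz constant at most $r\Lip(F)/F_0$.

\begin{lemma}\label{lem:growth}
Let $u(x)=0$ and $B_{8r}(x)\subset\subset U$. Then
\begin{gather}
\|\mu\|_{L^\infty(B_r(x))}\leq Cr^{2\sigma}T(x,r)\,,\qquad T(x,t)\leq C(r/t)^{2\sigma}T(x,r)\quad\text{for }t\leq r\,,\label{eq:supmu}\\
\sup_{B_r(x)}u+r\bigg(\fint_{B_r(x)}|\nabla u|^2\bigg)^{1/2}\leq C\int_0^rT(x,t)\,t\,dt\leq Cr^2T(x,r)\,.\label{eq:supu}
\end{gather}
If moreover $x\in\Gamma$, then
\begin{equation}\label{eq:nondeg}
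\fint_{B_r(x)}u\geq cr^2T(x,r)\,,\qquad\int_{B_r(x)}\mu\leq Cr\,|\nabla\mu|(B_r(x))\,.
\end{equation}
\end{lemma}
\begin{proof}
We normalize at $(x,r)$. Since $L\mu\leq F\leq2$, Theorem~\ref{thm:sup} applied to the mollifications of $\mu$ gives $\mu\leq C$ in $B_1$. Splitting the integral in $T(0,t)$ between $B_1$ and its complement, we get $T(0,t)\leq Ct^{-2\sigma}$ for $t\leq1$. This proves~\eqref{eq:supmu}.

Testing~\eqref{eq:system} with a cut-off function between $B_t$ and $B_{2t}$, by~\eqref{eq:Ltest} we have $\Delta u(B_t)\leq Ct^dT(0,t)$ for $t\leq4$. Since $u(0)=0$ and $T$ is non-increasing,
\[
\fint_{\partial B_4}u=\int_0^4\frac{\Delta u(B_t)}{\Hd^{d-1}(\partial B_t)}\,dt\leq C\int_0^1T(0,t)\,t\,dt\leq C\,.
\]
As $u$ is non-negative and subharmonic, its mean on $\partial B_4$ controls $\sup_{B_2}u$, which in turn controls $\|\nabla u\|_{L^2(B_1)}$ by the Caccioppoli inequality. This proves~\eqref{eq:supu}.

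Let now $0\in\Gamma$. In $B_1\setminus\Sigma$ we have $\Delta u=F+K*\mu\geq c_0T(0,1)=c_0$, with $c_0>0$ universal. In particular, there is $y\in B_{1/4}$ with $u(y)>0$. The function $u-\frac{c_0}{2d}|\cdot-y|^2$ is subharmonic in $\{u>0\}\cap B_{1/4}(y)$, positive at $y$, and non-positive where $u=0$. So it is positive at some point of $\partial B_{1/4}(y)$. Thus $\sup_{B_{1/2}}u\geq c$, and $\fint_{B_1}u\geq c$ by subharmonicity. Since $u\leq C$ in $B_1$, the set $\{u>0\}\cap B_1$ has measure at least $c$. As $\mu$ vanishes on this set, the last estimate is the Poincar\'e inequality.
\end{proof}

\subsection{Points with small defect}
We fix a set $E$ of $2d-1$ unit vectors, any $d$ of which are linearly independent. For $e\in E$ and small $t>0$, let $\theta$ and $\D_{te}$ be given by Lemma~\ref{lem:kato} with $h=te$. The lower bound~\eqref{eq:defect} is an integral over pairs of points, and we also need to distribute it according to the second point. So we define
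\[
\D^*_{te}=\bigg(\int_{U'}K(x-y)\big[\theta(x)\,m^-(y)+(1-\theta(x))\,m^+(y)\big]\,dx\bigg)\,dy\,.
\]
By~\eqref{eq:defect}, $\D^*_{te}(\R^d)\leq\D_{te}(U')$. We test~\eqref{eq:kato} with a cut-off function equal to $1$ on $U'$. Since $\mu\in BV$ and $u\in H^1_{loc}$, we see that $\D_{te}(U')/t$ stays bounded as $t\to0$. Hence, along a sequence $t_k\to0$,
\[
\frac1{t_k}\sum_{e\in E}\big(\D_{t_ke}+\D^*_{t_ke}\big)\stackrel*\rightharpoonup\nu\quad\text{in }U'\,,\qquad\nu(U')<+\infty\,.
\]
Normalizing at $(x,r)$ turns $\nu$ into $\nu(x+r\,\cdot)/(r^{d-1}T(x,r))$. In the next two lemmas we consider only $x\in\Gamma'$ and $r\leq\rho_0/200$, and $t$ tends to $0$ along the sequence $t_k/r$.

We first show that the defect cannot be small if the density is small.

\begin{lemma}\label{lem:thin}
There is a universal $\delta>0$ such that, if the solution normalized at $(x,r)$ satisfies $\nu(\overline B_1)\leq\delta$ and $\Lip F\leq\delta$, then it satisfies $|\nabla\mu|(B_1)>\delta$.
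\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, $\fint_{B_{1/2}}u\geq c$, while $u\leq Cs^{2-2\sigma}$ in $B_s$ for $s\leq1$. Hence $\int_{B_{1/2}}|\nabla u|\geq c$ by the Poincar\'e inequality, and so
\begin{equation}\label{eq:thin1}
\sum_{e\in E}\int|\partial_eu|\,\kappa\geq c_3
\end{equation}
for a universal $c_3>0$.

Suppose that $|\nabla\mu|(B_1)\leq\delta$. Then $\int_{B_1}\mu\leq C\delta$ by~\eqref{eq:nondeg}. Together with~\eqref{eq:supmu}, this gives $T(0,\tau)\leq C+C\min\{\tau^{-2\sigma},\delta\tau^{-d-2\sigma}\}$ for $\tau\leq1$. For a fixed $s\in(0,1)$, we deduce from~\eqref{eq:supu} that
\begin{equation}\label{eq:thin2}
\int|\nabla u|\,\kappa_s\leq Cs+o(1)\qquad\text{as }\delta\to0\,,
\end{equation}
where $o(1)$ depends only on $s$, $\delta$ and universal constants. The sum of the identities~\eqref{eq:kato} with $h=te$ is $L|m|-\Delta|z|=(2\theta-1)F_h-2\D_{te}$. We test it with $\phi_{s,1}$. Since $L\phi_{s,1}\leq0$ outside $B_{3/4}$, we obtain
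\[
\int|z|\,(\kappa-\kappa_s)\leq C(s)\bigg(\int_{B_{3/4}}|m|+\D_{te}(B_1)+t\delta\bigg)\,.
\]
Dividing by $t$ and letting $t\to0$, we find $\int|\partial_eu|\,(\kappa-\kappa_s)\leq C(s)\delta$. By~\eqref{eq:thin1} and~\eqref{eq:thin2}, it follows that $c_3\leq Cs+o(1)$. This is false if we choose first $s$ and then $\delta$ small.
\end{proof}

We say that $v\in\R^d$ is a \emph{good direction} in a ball $B\subset U$ if $\partial_v\mu\geq0$ and $\partial_vu\leq0$ in $B$. The good directions form a convex cone. If $v$ is good, $y\in\Sigma\cap B$, $s>0$ and $y+sv\in B$, then $y+sv\in\Sigma$ and $u(y+sv)=0$. Therefore, if $|e|=1$ and all the vectors of $\overline B_\beta(e)$ are good, then $\Gamma\cap B$ is contained in the graph of a $(1/\beta)$-Lipschitz function in the direction $e$, and $\Sigma$ is locally its epigraph.

The next lemma is the core of the proof. Its conclusion holds in a ball \emph{larger} than the one where the defect is measured, which is possible because~\eqref{eq:defect} is non-local.

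\begin{lemma}\label{lem:eps}
There are universal $\eps_1,\beta\in(0,1)$, and $r_0\in(0,\rho_0/200]$, with the following property. If $x\in\Gamma'$, $r\leq r_0$ and
\[
\nu\big(\overline B_r(x)\big)\leq\eps_1r^{d-1}T(x,r)\,,
\]
then there is a unit vector $e_0$ such that all the vectors of $\overline B_\beta(e_0)$ are good in $B_{3r}(x)$.
\end{lemma}
\begin{proof}
We normalize at $(x,r)$, so that $\nu(\overline B_1)\leq\eps_1$. Choosing $r_0$ small, we also have $\Lip F\leq\eps_1$. If $\eps_1\leq\delta$, Lemma~\ref{lem:thin} gives $|\nabla\mu|(B_1)>\delta$. Any $d$ elements of $E$ form a basis, so at most $d-1$ of them can satisfy $|\partial_e\mu|(B_1)\leq3c_4$, for a suitable universal $c_4>0$. Hence at least $d$ vectors $e\in E$ satisfy
\[
|\partial_e\mu|(B_1)>3c_4\,.
\]
It is enough to show that, for each of them, either $e$ or $-e$ is good in $B_3$. Indeed, the good directions then contain one of finitely many fixed cones with non-empty interior.

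Fix such an $e$, and let $h=te$. For small $t$ we have
\[
\int_{B_1}|m|\geq2c_4t\,,\qquad\D_h(B_1)+\D^*_h(B_1)\leq2\eps_1t\,.
\]
Up to a subsequence and to the replacement~\eqref{eq:sym}, we can assume that $\int_{B_1}m^+\geq c_4t$. By the definition of $\D^*_h$,
\[
2\eps_1t\geq c\int_{B_1}m^+\int_{B_4}(1-\theta)\,,\qquad\text{so that}\qquad\int_{B_4}(1-\theta)\leq C\eps_1\,.
\]
If $\eps_1$ is small, this implies $\int_{B_1}\theta\geq|B_1|/2$. Since $K*m^-\geq c\int\omega\,m^-$ in $B_1$, from~\eqref{eq:defect} we get
\[
\int\omega\,m^-\leq C\,\D_h(B_1)\leq C\eps_1t\,.
\]
Moreover, $\theta=0$ where $z<0$, and $\|z\|_{L^2(B_4)}\leq t\|\nabla u\|_{L^2(B_5)}\leq Ct$ by~\eqref{eq:supu}. Hence
\[
\int_{B_4}z^-\leq\|z\|_{L^2(B_4)}\bigg(\int_{B_4}(1-\theta)\bigg)^{1/2}\leq C\sqrt{\eps_1}\,t\,.
\]
Finally, $|F_h|\leq\eps_1t$ and $\int\omega\,m^+\geq ct$. For a small universal $\eps_1$, Lemma~\ref{lem:pos} gives $m\geq0$ and $z\geq0$ in $B_3$. Letting $t\to0$, we conclude that $e$ is good in $B_3$, or that $-e$ is good if we have used~\eqref{eq:sym}.
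\end{proof}

\subsection{Regular points and cusps}
We improve the Lipschitz regularity by an oscillation decay, in the manner of the boundary Harnack inequality.

\begin{lemma}\label{lem:c1a}
Let $x_1\in\Gamma'$, $r_1\leq r_0$ and $|e|=1$, and assume that all the vectors of $\overline B_\beta(e)$ are good in $B_{3r_1}(x_1)$. Then near $x_1$ the set $\Sigma$ is the epigraph of a $C^{1,\alpha}$ function, with $\alpha>0$ universal.
\end{lemma}
\begin{proof}
We fix $x\in\Gamma\cap B_{r_1}(x_1)$. In $B_{2r_1}(x)$ we have $|\nabla\mu|\leq C\partial_e\mu$.

\step{I}{For every $r\leq r_1$,}
\begin{equation}\label{eq:twosided}
c\,r^{d-1+2\sigma}T(x,r)\leq\partial_e\mu(B_r(x))\leq Cr^{d-1+2\sigma}T(x,r)\,.
\end{equation}
We normalize at $(x,r)$. A cut-off function gives $\partial_e\mu(B_1)\leq C\int_{B_2}\mu\leq C$. For the lower bound, observe that $u=0$ in $B_{\beta/2}(e/2)\subset B_1$. Testing~\eqref{eq:system} with $\varphi=\kappa_{\beta/2}(\cdot-e/2)$, we get $\int\mu\,L\varphi=\int F\varphi\geq F_0$. We have $L\varphi\leq C$ in $B_1$ and $L\varphi\leq-c\,\omega$ outside $B_1$. Therefore
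\[
1=T(0,1)=F_0+\int\omega\,\mu\leq C\int_{B_1}\mu\leq C|\nabla\mu|(B_1)\leq C\partial_e\mu(B_1)\,,
\]
where we have used~\eqref{eq:nondeg}.

\step{II}{Decay of the oscillation.}
Let $\rho_k=2^{-k}r_1$, and let $v$ be a unit vector. We claim that there are a universal $\eta\in(0,1/4]$, an integer $k_0$ independent of $x$ and $v$, and nested intervals $[a_k,b_k]$, such that
\[
\ell_k:=b_k-a_k=\frac2\beta(1-\eta)^{(k-k_0)^+}\,,\qquad v-a_ke\ \text{ and }\ b_ke-v\ \text{ are good in }B_{\rho_k}(x)\,.
\]
For $k\leq k_0$ we take $[a_k,b_k]=[-1/\beta,1/\beta]$. Suppose that the intervals have been found up to some $k\geq k_0$, and normalize at $(x,\rho_k/4)$. The measures $\partial_{v-a_ke}\mu$ and $\partial_{b_ke-v}\mu$ are non-negative in $B_4$, and their sum is $\ell_k\partial_e\mu$. The two cases being symmetric, we assume that the first one has the larger mass on $B_1$. We set $v'=v-(a_k+\eta\ell_k)e$. By~\eqref{eq:twosided},
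\begin{equation}\label{eq:pluspart}
\int\omega\,d(\partial_{v'}\mu)^+\geq c\Big(\frac12-\eta\Big)\ell_k\,\partial_e\mu(B_1)\geq c\,\ell_k\,.
\end{equation}
For $0\leq j\leq k$, the vector $v-a_{k-j}e$ is good in $B_{2^{j+2}}$, and $a_k-a_{k-j}\leq\ell_{k-j}-\ell_k$. Hence
\[
(\partial_{v'}\mu)^-\leq\big((1-\eta)^{-j}-1+\eta\big)\ell_k\,\partial_e\mu\qquad\text{in }B_{2^{j+2}}\,.
\]
By~\eqref{eq:twosided} and the monotonicity of $T$, we have $\partial_e\mu(B_{2^{j+2}})\leq C2^{j(d-1+2\sigma)}$. Summing over dyadic annuli,
\[
\int_{B_{2^{k+2}}}\omega\,d(\partial_{v'}\mu)^-\leq C\ell_k\sum_{j\geq0}2^{-j}\big((1-\eta)^{-j}-1+\eta\big)\leq C\eta\,\ell_k\,.
\]
Similarly, $(\partial_{v'}u)^+\leq\eta\ell_k|\partial_eu|$ in $B_4$, so $\int_{B_4}(\partial_{v'}u)^+\leq C\eta\ell_k$ by~\eqref{eq:supu}.

We have $|v'|\leq C$, and $T\geq F_0$ before the normalization. Undoing the scaling, we see that both $|v'|\Lip F$ and the integral of $\omega\,|\partial_{v'}\mu|$ outside $B_{2^{k+2}}$ are at most $C'2^{-k}$. Here $C'$ depends on $r_1$ and on the original $F_0$, $\Lip F$ and $|\nabla\mu|(\R^d)$, but not on $x$, $v$, $k$ or $k_0$. Since $2^{-k}\leq2^{-k_0}\ell_k$, we conclude that
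\[
\int\omega\,d(\partial_{v'}\mu)^-+\int_{B_4}(\partial_{v'}u)^++|v'|\Lip F\leq\big(C\eta+2C'2^{-k_0}\big)\ell_k\,.
\]
We choose $\eta$ small and then $k_0$ large, so that by~\eqref{eq:pluspart} the right-hand side is less than $\eps_0\int\omega\,d(\partial_{v'}\mu)^+$. For $h=tv'$ and $t\to0^+$, we have
\[
\frac1t\int\omega\,m^\pm\to\int\omega\,d(\partial_{v'}\mu)^\pm\,,\qquad\frac1t\int_{B_4}z^-\to\int_{B_4}(\partial_{v'}u)^+\,.
\]
So Lemma~\ref{lem:pos} applies for all small $t$, and $v'$ is good in $B_3$. The claim follows with $a_{k+1}=a_k+\eta\ell_k$ and $b_{k+1}=b_k$.

\step{III}{Conclusion.}
Near $x_1$ we have $\Sigma=\{y\cdot e\geq G(y')\}$, where $G$ is $(1/\beta)$-Lipschitz and $y'$ is the projection of $y$ on $e^\perp$. For $v\perp e$, Step~II gives $-b_k\leq\partial_vG\leq-a_k$ a.e.\ in the ball of radius $c\rho_k$ around $x'$. This holds for every $x\in\Gamma$ near $x_1$, so $G\in C^{1,\alpha}$ with $2^{-\alpha}=1-\eta$.
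\end{proof}

\begin{lemma}\label{lem:cusp}
Let $d\geq2$, and let $x\in\Gamma'$ satisfy $T(x,0^+)<+\infty$. Then there is a hyperplane $\Pi\ni x$ such that $\dist(y,\Pi)=o(|y-x|)$ as $\Sigma\ni y\to x$.
\end{lemma}
\begin{proof}
We take $x=0$, and here we allow the constants to depend on the solution. Since $d+2\sigma>2$, integrating (iii) along rays gives $|\nabla g(y)|\leq C|y|^{1-d-2\sigma}$ and $g(y)\leq C|y|^{2-d-2\sigma}$ in $B_R$. For $y\neq0$, let $P_y$ be the second order Taylor polynomial of $g(\cdot-y)$ at the origin. Then
\[
\frac1{r^2}\fint_{B_r}|g(\xi-y)-P_y(\xi)|\,d\xi
\]
tends to $0$ as $r\to0$. For $y\in\spt\mu$ and small $r$ it is also bounded by $C|y|^{-d-2\sigma}$. This follows from Taylor's formula if $|y|\geq2r$, and by estimating each term separately if $|y|<2r$. By assumption, $|y|^{-d-2\sigma}$ is $\mu$-integrable. Since $u-g*\mu$ is of class $C^2$ in $U$, dominated convergence gives a polynomial $P$ of degree at most $2$ with $\fint_{B_r}|u-P|=o(r^2)$.

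By Lemma~\ref{lem:growth}, $cr^2\leq\fint_{B_r}u\leq Cr^2$. Hence $P$ is a non-zero, non-negative quadratic form, and $u(r\,\cdot)/r^2\to P$ in $L^1_{loc}$. Let $\Pi$ be a hyperplane containing the proper subspace $\{P=0\}$.

Suppose that $\Sigma\ni y_k\to0$ and $y_k/r_k\to v$, where $r_k=|y_k|$. Since $T(y_k,r_k)\leq CT(0,r_k)\leq C$, estimates~\eqref{eq:supmu} and~\eqref{eq:supu} at $y_k$ give $u\leq Cs^{2-2\sigma}r_k^2$ in $B_{sr_k}(y_k)$ for all $s\leq1$. In the limit, $P\leq Cs^{2-2\sigma}$ in $B_s(v)$. So $P(v)=0$ and $v\in\Pi$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By compactness, $\Gamma$ is covered by finitely many sets $\Gamma'$ as in Section~\ref{sec:loc}, and we argue in one of them.

\step{I}{The Minkowski content.}
Let $\rho=2^{-N}r_0$ with $N\geq1$ an integer. For $x\in\Gamma'$, let $r_x$ be the largest $r\in\{\rho,2\rho,\dots,r_0\}$ such that
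\[
\nu\big(\overline B_r(x)\big)\leq\eps_1F_0\,r^{d-1}\,,
\]
and let $r_x=\rho/2$ if there is none. We call $B^x=\overline B_{2r_x}(x)$. The set $\Gamma\cap B^x$ can be covered by $C(r_x/\rho)^{d-1}$ balls of radius $\rho$. This is trivial if $r_x=\rho/2$. Otherwise it follows from Lemma~\ref{lem:eps}, since $T\geq F_0$ and thus $\Gamma\cap B_{3r_x}(x)$ is contained in a $(1/\beta)$-Lipschitz graph. On the other hand, by maximality,
\[
\text{either}\qquad r_x=r_0\qquad\text{or}\qquad\nu(B^x)>\eps_1F_0\,(2r_x)^{d-1}\,.
\]
By the Besicovitch theorem, $\Gamma'$ is covered by a subfamily $\{B^{x_i}\}$ with bounded overlap. At most $C(\rho_0/r_0)^d$ of these balls have $r_{x_i}=r_0$, and so
\[
\sum_ir_{x_i}^{d-1}\leq C\,\frac{\rho_0^d}{r_0}+C\,\frac{\nu(U')}{F_0}\,.
\]
The right-hand side does not depend on $\rho$. Hence $\Gamma'$ is covered by $O(\rho^{1-d})$ balls of radius $\rho$, which gives the estimate in (a). It follows that $\Hd^{d-1}(\Gamma)<+\infty$, so $\Sigma$ has finite perimeter~\cite[Proposition~3.62]{AFP}. If $d=1$, then $\Gamma$ is finite. Since $\mu$ has no atoms, $\Sigma$ is then a finite union of non-degenerate intervals.

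\step{II}{The partition.}
Let $\Greg$ be the relatively open set of the points of $\Gamma$ near which $\Sigma$ is the epigraph of a $C^{1,\alpha}$ function, with $\alpha$ as in Lemma~\ref{lem:c1a}. For $d=1$ this means that $\Sigma$ is locally a half-line, so $\Greg=\Gamma$ by Step~I. Near a point of $\Greg$ we have $L\mu=F>0$ in the interior of $\Sigma$, where $u=0$, and $\mu=0$ outside $\Sigma$. Since $\mu\in H^\sigma\cap L^\infty$, Theorem~\ref{thm:RW} gives the stated behavior of $\mu$. From now on $d\geq2$, and we define
\[
\Gcusp=\{x\in\Gamma\setminus\Greg:\ \N(x)<+\infty\}\,,\qquad\Gamma_0=\{x\in\Gamma\setminus\Greg:\ \N(x)=+\infty\}\,.
\]
The property of $\Gcusp$ is Lemma~\ref{lem:cusp}. By Lemmas~\ref{lem:eps} and~\ref{lem:c1a},
\begin{equation}\label{eq:bad}
\nu\big(\overline B_r(x)\big)>\eps_1r^{d-1}T(x,r)\qquad\text{for all }x\in\Gamma'\setminus\Greg\text{ and }r\leq r_0\,.
\end{equation}
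At the points of $\Gamma_0$ we have $T(x,r)\to+\infty$ as $r\to0$. So $\Hd^{d-1}(\Gamma_0)=0$ by~\eqref{eq:density}.

Every ball centered on $\Gamma$ meets both $\Sigma$ and its complement in sets of positive measure. By the relative isoperimetric inequality, it meets the reduced boundary of $\Sigma$ in a set of positive $\Hd^{d-1}$ measure. At points of the reduced boundary $\Sigma$ has density $1/2$, so they are not in $\Gcusp$. Hence the ball meets $\Greg$, which is therefore dense in $\Gamma$.

\step{III}{Rectifiability and growth.}
Take a finite $\frac1{10}$-net of the unit sphere. For each $x\in\Gcusp$ there are a vector $e$ in the net and $j\in\mathbb N$ such that $|(y-x)\cdot e|\leq|y-x|/2$ for all $y\in\Sigma\cap B_{1/j}(x)$. Any set of diameter less than $1/j$ made of points with the same $e$ and $j$ lies in a Lipschitz graph. So $\Gcusp$ is covered by countably many Lipschitz graphs. The same is true of $\Greg$, and $\Gamma_0$ is negligible; hence $\Gamma$ is rectifiable.

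The bound in (c) holds at every point of $\Greg$. For $x\in\Gamma'\setminus\Greg$ and $r\leq r_0$, \eqref{eq:supmu} and~\eqref{eq:bad} give
\[
\|\mu\|_{L^\infty(B_r(x))}\leq Cr^{2\sigma}T(x,r)\leq Cr^\sigma\,\frac{\nu(\overline B_r(x))}{r^{d-1-\sigma}}\,.
\]
By~\eqref{eq:density}, the last quotient stays bounded as $r\to0$ for $\Hd^{d-1-\sigma}$-a.e.\ $x$.
\end{proof}

\end{document}
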